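\documentclass[twocolumn,aps,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath,amssymb,bm}
\usepackage[hidelinks]{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Bottomed mesons and baryons at LHC energies from unitary quark coalescence with exact SU(3) colour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heavy baryons are much more abundant in $pp$ collisions at the LHC than in $e^+e^-$ annihilation. Quark coalescence accounts for this excess, but present calculations add the yields of overlapping hadronic channels. The sum is not a probability, and it is usually brought to unity at zero momentum by hand.
In this study we treat the overlap exactly, with full SU(3) colour and Fermi statistics. For a static heavy quark in any colour-blind quasi-free medium we obtain in closed form the largest coalescence probability allowed by unitarity. It reduces to the Wigner formula at low density and needs no normalization factor.
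If the heavy quark hadronizes with the nearest partons that neutralize its colour, we find that the baryon fraction saturates at $3/8$ in a baryon-free medium, whatever the wave functions, temperature and flow. We prove that Fermi statistics raises this value by at most one sixth of the largest occupation number. For small occupations and flavour-blind coalescence, saturation gives the parameter-free relation $(\Lambda_b+\Xi_b^0)/\bar B^0=6/5$.
Furthermore, with a geometric ansatz containing one adjusted number, the formulas follow the LHCb ratio $\Lambda_b/(\bar B^0+B^-)$ from 4 to 25 GeV within about 10\%. They then predict $\Lambda_b/\bar B^0\approx0.8$ and $\Xi_b^0/\bar B^0\approx0.09$ at $p_T=0$.
\end{abstract}
\maketitle

\section{Introduction}
Charm and bottom quarks are created in the first hard scatterings of a collision, and they keep their flavour while the surrounding matter evolves. The hadrons in which they end up therefore record the conditions at hadronization, and in particular whether a quark-gluon plasma (QGP) was present.
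Measurements at the LHC show that these hadrons are not produced in universal proportions. About 36\% of the charm quarks at mid-rapidity in $pp$ collisions are found in $\Lambda_c$ and $\Xi_c$ baryons \cite{ALICE}. In the bottom sector, $\Lambda_b/\bar B^0$ falls by a factor of three between $p_T=4$ and $25$ GeV \cite{LHCb19} and grows with the event multiplicity \cite{LHCb24}.
The baryon excess has been attributed to feed-down from unobserved resonances \cite{HeRapp}, to colour reconnection \cite{CS,GKP}, and to recombination in a small fireball \cite{MPG21,EPOS,Beraudo}.

Minissale, Greco and Plumari \cite{MGP} have applied coalescence plus fragmentation to bottom quarks in $pp$ collisions. They found numerically $\Lambda_b/\bar B^0\approx0.9$ and $\Xi_b^0/\bar B^0\approx0.3$ at low $p_T$; see Ref.~\cite{Cat26} for a recent account. In their calculation the meson and baryon Wigner functions are multiplied by $C$ and $C^2$, with $C$ chosen so that a quark at rest coalesces with unit probability. The baryon over meson ratio from coalescence is then proportional to $C$.
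This normalization is a recognized problem of the approach \cite{SongCoci,Comp}. Very recently Song and Zhao \cite{SongZhao} have shown that an attractive potential can raise the total close to unity, while Fu {\it et al.} \cite{Fu} reach unity by adjusting the baryon oscillator frequency. In all these works the total is a sum of single-channel yields, and nothing prevents it from exceeding one.

Unitarity has been addressed in other settings. The overlaps of one isolated pair with a complete set of oscillator states add up to one \cite{KFK}. For many partons, quark number conservation has been imposed through nonlinear or rate equations \cite{ALCOR,Yang}. The quark combinatorics of Anisovich and Shekhter \cite{AS} assigns to a tagged quark a baryon probability of $1/3$. Reconnection models \cite{CS,GKP} approximate the SU(3) weights by classical rules. These treatments do not solve the quantum problem in which many non-commuting singlet projectors share one quark. For antiquark partners alone the same operator appears in port-based teleportation, where its spectrum is known \cite{PBT}. We are not aware of a solution that includes the baryon channels.

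In this Letter we count exactly the states in which a heavy quark has no overlap with any meson or baryon. This gives the coalescence probability to all orders in the density. With one further assumption on the order of the channels, it also gives the meson and baryon fractions, from which we obtain the $\Lambda_b$, $\Xi_b$ and $\Omega_b$ ratios. All numbers below are direct evaluations of closed formulas.

\section{Hadronization by unitary coalescence and fragmentation}
\label{sec:model}
Coalescence is a sudden projection of the parton state on hadronic states \cite{Greco,Fries,Oh}. We work in the rest frame of the heavy quark $Q$ and neglect its recoil, so that its spin is a spectator. In this limit the oscillator wave functions used in Refs.~\cite{Oh,MGP} are products of one-particle orbitals centred on $Q$. We allow these orbitals to have any shape.

A mode $\alpha$ specifies orbital, spin and flavour. Let $W$ be the finite-dimensional space of quark modes that can be bound in a baryon, and $\bar W$ that of antiquark modes that can be bound in a meson. With colour indices $a,b,c$, the hadronic channels are annihilated by
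\begin{equation}
\hat M_\alpha=\frac{Q_a\,\bar q^{\,a}_\alpha}{\sqrt3},\qquad
\hat B_{\alpha\beta}=\frac{\epsilon^{abc}Q_a\,q_{b\alpha}\,q_{c\beta}}{\sqrt{6(1+\delta_{\alpha\beta})}} .
\label{eq:ops}
\end{equation}
For uncorrelated modes with occupations $f_\alpha$ and $\bar f_\alpha$ per colour,
\begin{equation}
\langle\hat M_\alpha^\dagger\hat M_\alpha\rangle=\tfrac13\bar f_\alpha,\qquad
\langle\hat B_{\alpha\beta}^\dagger\hat B_{\alpha\beta}\rangle=\tfrac13f_\alpha f_\beta .
\label{eq:wigner}
\end{equation}
Since $f_\alpha$ is the overlap of the parton distribution with the Wigner function of the orbital, Eq.~(\ref{eq:wigner}) is the usual coalescence formula with $C=1$. It reproduces the statistical factors $1/36$ and $1/108$ of Ref.~\cite{MGP} once the degeneracy 6 of each light quark is included.

The yields (\ref{eq:wigner}) cannot be added when the total is of order one, because states in which $Q$ forms a singlet with different partners are not orthogonal. For example, with $\bar n$ antiquarks in distinct bound modes the sum is $\bar n/9$, which grows without limit.

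We call a state {\it dark} if it is annihilated by all the operators (\ref{eq:ops}). Such a state is orthogonal to every state made of a heavy hadron and arbitrary spectators. Let $\Pi$ project on the dark states, and let $S=\langle\Pi\rangle$. Any sudden coalescence scheme assigns to each hadron a positive operator $F_h$, with $F=\sum_hF_h\le1$. If the scheme produces no hadron from a state with no hadronic overlap, then $F\Pi=0$, so that $F=(1-\Pi)F(1-\Pi)\le1-\Pi$. Therefore
\begin{equation}
P_{coal}\le1-S .
\label{eq:bound}
\end{equation}

We adopt a scheme that attains this bound. The modes are ordered by their distance from $Q$. For oscillator orbitals the natural measure is the level, that is the phase-space distance $r^2/\sigma^2+\sigma^2k^2$ in the exponent of the Wigner function. We open the modes one at a time and call $\Pi_j$ the dark projector of the first $j$ modes. The dark subspaces are nested, so the operators
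\begin{equation}
F_j=\Pi_{j-1}-\Pi_j
\label{eq:GS}
\end{equation}
are mutually orthogonal projectors with sum $1-\Pi$. Equation (\ref{eq:GS}) is the Gram--Schmidt orthogonalization of the hadronic states, starting from the most compact. The outcome $j$ is a meson if mode $j$ is an antiquark mode, and a baryon if it is a quark mode. In other words, $Q$ is neutralized by the smallest cluster that can do so. The remaining fraction $S$ fragments as in vacuum.

This ordering is a physical assumption. It determines how $P_{coal}$ is shared among the hadrons, while the bound (\ref{eq:bound}) does not depend on it.

It remains to count the dark states. Consider $Q$ with $n$ quarks and $\bar n$ antiquarks. A product state is dark if $Q$ has colour 1, every quark has colour 1 or 2, and every antiquark has anticolour 2 or 3. We prove in Appendix~\ref{app:count} that the SU(3) rotations of these states span the whole dark subspace, and that its dimension is
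\begin{equation}
d=\sum\chi(X,Y),\qquad \chi(X,Y)=\tfrac12XY(X+Y),
\label{eq:count}
\end{equation}
\begin{equation}
X=2+N_1-N_2+\bar N_2,\quad Y=1+N_2-\bar N_2+\bar N_3 .
\label{eq:XY}
\end{equation}
The sum runs over the colour assignments just described that respect the Pauli principle. Here $N_c$ and $\bar N_c$ count the light quarks of colour $c$ and the antiquarks of anticolour $c$. The formula holds for any fixed number of partons in each mode, and individual terms may be negative.

For one antiquark Eq.~(\ref{eq:count}) gives $8$ states out of $9$, and for two quarks in distinct modes it gives $26$ out of $27$. Less trivially, for $(n,\bar n)=(3,1)$ it gives $190=243-27-27+1$. The last term is the linear relation between meson and baryon states that follows from antisymmetrizing four colour indices.

\section{Fireball and coalescence probability}
\label{sec:fireball}
We describe the light partons by a quasi-free state, which is the quantum form of the independent distributions used in coalescence calculations. The state is colour blind, conserves the quark and antiquark numbers separately, and is uncorrelated with the colour of $Q$. Gluons enter only after conversion into pairs, as in Ref.~\cite{MGP}. The size, flow and momentum spectrum of the fireball are arbitrary.

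Let $\varrho$ and $\bar\varrho$ be the one-body density matrices per colour, restricted to $W$ and $\bar W$, and define
\begin{equation}
z=\Tr\varrho,\quad w=\Tr\varrho^2,\quad \bar z=\Tr\bar\varrho,\quad \bar w=\Tr\bar\varrho^2 .
\end{equation}
The mean numbers of available quarks and antiquarks are $3z$ and $3\bar z$. We call $\nu<1$ an upper bound on the eigenvalues of $\varrho$ and $\bar\varrho$. For a uniform thermal medium with $m_{u,d}=300$ MeV and $T=165$ MeV one has $\nu=(e^{m_{u,d}/T}+1)^{-1}\approx0.14$, in any frame.

The dark subspace does not depend on the bases of $W$ and $\bar W$, so we may take $\varrho$ and $\bar\varrho$ diagonal. A given state with $k$ quarks in mode $\alpha$ has weight $f_\alpha^k(1-f_\alpha)^{3-k}$. In Eq.~(\ref{eq:count}) only two colours per mode are used. We therefore extract one factor $1-f_\alpha$, and what remains is a normalized binomial weight. Including $1/3$ for the colour of $Q$,
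\begin{equation}
S=\tfrac13\det(1-\varrho)\det(1-\bar\varrho)\;\mathbb E\,\chi(X,Y).
\label{eq:Savg}
\end{equation}
In this average $N_1,N_2,\bar N_2,\bar N_3$ are independent. The first two have mean $z$ and variance $v=z-w$, and the last two have mean $\bar z$ and variance $\bar v=\bar z-\bar w$. Hence
\begin{align}
&\mathbb EX=2+\bar z,\qquad \mathbb EY=1+z,\qquad {\rm Cov}(X,Y)=-v-\bar v,\nonumber\\
&{\rm Var}X=2v+\bar v,\qquad {\rm Var}Y=v+2\bar v .
\end{align}
The third cumulants of $X^2Y$ and $XY^2$ cancel, because $N_2$ and $\bar N_2$ enter $X$ and $Y$ with opposite signs. It follows that
\begin{align}
2\,\mathbb E\chi={}&(2+\bar z)(1+z)(3+z+\bar z)\nonumber\\
&-(2+\bar z)v-(1+z)\bar v .
\end{align}
Inserting this in Eq.~(\ref{eq:Savg}) we obtain our first main result,
\begin{align}
S={}&\det(1-\varrho)\det(1-\bar\varrho)\nonumber\\
&\times\Big[p(z,\bar z)+\frac{(2+\bar z)w+(1+z)\bar w}{6}\Big],
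\label{eq:S}\\
p(z,\bar z)={}&1+z+\frac{2\bar z}{3}+\frac{z^2}{3}+\frac{2z\bar z}{3}+\frac{\bar z^2}{6}+\frac{z\bar z(z+\bar z)}{6}.\nonumber
\end{align}

At low density the leading meson and baryon terms of $1-S$ are $\bar z/3$ and $(z^2+w)/6$. These are the sums of the Wigner yields (\ref{eq:wigner}) over $\alpha$ and over $\alpha\le\beta$. As a check at high occupation, a single antiquark mode gives $1-S=(\bar f+\bar f^2+\bar f^3)/3$. This agrees with direct counting, where the probabilities are $1/9$, $1/3$ and $1$ for one, two and three antiquarks in the mode.

Equation (\ref{eq:S}) is strictly positive. The condition $P_{coal}=1$ can therefore be approached, but not reached, in a medium of this kind. The approach is exponential, since $\det(1-\varrho)\le e^{-z}$ and $w\le z$. The colour-dependent attraction of Ref.~\cite{SongZhao} lies outside our hypotheses.

Moreover, $S$ decreases when any occupation grows. Indeed, a mode with occupation $f\cos^2\theta$ is a linear combination of a mode with occupation $f$ and an empty one, and opening both can only shrink the dark subspace. Setting the six lowest-orbital modes of quarks and of antiquarks to $\nu=0.14$ then shows that $S$-wave hadrons alone give $P_{coal}<0.43$ in the thermal medium above, whatever their radii.

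In the dilute limit, $\nu\to0$ at fixed $z$ and $\bar z$, the partons are distinguishable and Poisson distributed, and
\begin{equation}
S(z,\bar z)=e^{-z-\bar z}\,p(z,\bar z).
\label{eq:Sdil}
\end{equation}
Expanding $e^{3z+3\bar z}S$ in powers of $z$ and $\bar z$ gives the dark probability for exactly $n$ quarks and $\bar n$ antiquarks,
\begin{align}
S_{n\bar n}=\Big(\frac23\Big)^{n+\bar n}\Big[&1+\frac n2+\frac{\bar n}3+\frac{n(n-1)}{12}+\frac{n\bar n}{6}\nonumber\\
&+\frac{\bar n(\bar n-1)}{24}+\frac{n\bar n(n+\bar n-2)}{48}\Big].
\label{eq:Snn}
\end{align}
This expression involves colour only and does not require the static limit. It can be applied to the ordered list of candidate partners in an event generator: the probability of hadronizing at a given entry is the decrease of $S_{n\bar n}$ at that entry.

\section{Bottomed hadron fractions and ratios}
\label{sec:results}
We first discuss the total meson and baryon probabilities $P_M$ and $P_B$ in the dilute limit. By Eq.~(\ref{eq:GS}), enlarging the cluster by $dz$ and $d\bar z$ gives $dP_B=-\partial_zS\,dz$ and $dP_M=-\partial_{\bar z}S\,d\bar z$. With $s=z+\bar z$, Eq.~(\ref{eq:Sdil}) yields
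\begin{align}
-\partial_{\bar z}S&=e^{-s}\Big[\frac{1+s}{3}+\frac{s^2}{6}+\frac{z\bar zs}{6}\Big],\nonumber\\
-\partial_zS&=e^{-s}\Big[\frac{z(1+s)}{3}+\frac{z\bar zs}{6}\Big].
\label{eq:dens}
\end{align}
At the LHC the net baryon density is negligible. If the same orbitals are used for mesons and baryons, then $z=\bar z$ at every step, and integration gives
\begin{align}
P_M&=\frac58-e^{-2z}\Big(\frac58+\frac{11z}{12}+\frac{7z^2}{12}+\frac{z^3}{6}\Big),\nonumber\\
P_B&=\frac38-e^{-2z}\Big(\frac38+\frac{3z}{4}+\frac{7z^2}{12}+\frac{z^3}{6}\Big),
\label{eq:PMPB}
\end{align}
with $S=1-P_M-P_B$.

The ratio of the two integrands is $z(1+z)/(1+z+z^2)$, which increases with $z$. So $P_B/P_M$ also increases. It starts from the Wigner value $z/2$, proportional to the density, but it saturates:
\begin{equation}
P_B\to\frac38,\qquad \frac{P_B}{P_M}\to\frac35\qquad(z\to\infty).
\label{eq:sat}
\end{equation}
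This is our second main result. It depends only on the sequence of quarks and antiquarks met by $Q$ being random and unbiased. No radius, temperature, volume or flow enters.

If each parton is instead a quark with probability $x$, we integrate Eq.~(\ref{eq:dens}) along $z=xs$, $\bar z=(1-x)s$ and find
\begin{equation}
P_B\to x^2(2-x).
\label{eq:x}
\end{equation}
This quantifies the effect of a net baryon density, or of different acceptances for mesons and baryons. With classical colours, a red quark would form a baryon when both a green and a blue quark precede the first anti-red antiquark. That has probability $1/3$, the value of Ref.~\cite{AS}, which the exact algebra replaces by $3/8$.

Fermi statistics changes Eq.~(\ref{eq:sat}) only slightly. We take $\varrho=\bar\varrho$, open each quark mode together with its conjugate antiquark mode, and average over the two possible orders. In Appendix~\ref{app:fermi} we prove that, for any such $\varrho$ and any number of modes,
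\begin{equation}
\frac38-\frac S2\;\le\;P_B\;\le\;\frac38(1-S)+\frac\nu6 .
\label{eq:fermi}
\end{equation}
For $\nu=0.14$ the saturated fraction thus lies between $0.375$ and $0.40$.

The upper bound also controls the hybrid mechanism. Let $\phi_{bar}\approx0.1$ be the baryon fraction in vacuum fragmentation. Since $\phi_{bar}<3/8$,
\begin{equation}
f(Q\to{\rm baryon})=P_B+\phi_{bar}S\le\frac38+\frac\nu6 .
\label{eq:ceiling}
\end{equation}
This holds for every velocity and every fireball, and hence for any average over $p_T$, multiplicity or collision system. It applies to the observed hadrons as long as strong decays do not move baryon number to or from the heavy hadron. The charm fraction of Ref.~\cite{ALICE} lies just below it. A bottom baryon fraction clearly above it would exclude at least one of our assumptions.

We now turn to the individual species, again in the dilute limit. We assume that the flavours $u,d,s$ occur with weights $1:1:\lambda$, independently of the ordering. The baryon channels opened by one quark are orthogonalized in the order of the second quark. The choice of partners is then blind to flavour, and their flavours are binomially distributed, as in quark combination models \cite{QCM}. Each resonance is assigned to the ground state with its strangeness and baryon number, so $\lambda$ is an effective parameter. By isospin symmetry,
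\begin{align}
\bar B^0=B^-&=\frac{P_M}{2+\lambda}+\phi_BS,&
\Lambda_b&=\frac{4P_B}{(2+\lambda)^2}+\phi_\Lambda S,\nonumber\\
\Xi_b^0=\Xi_b^-&=\frac{2\lambda P_B}{(2+\lambda)^2},&
\Omega_b&=\frac{\lambda^2P_B}{(2+\lambda)^2},
\label{eq:species}
\end{align}
and coalescence gives $B_s/\bar B^0=\lambda$. Following Ref.~\cite{MGP}, we take the fragmentation fractions $\phi_B=0.402$ and $\phi_\Lambda=0.08$, and we neglect fragmentation into $\Xi_b$ and $\Omega_b$.

As the density grows, $\Lambda_b/\bar B^0$ goes from the vacuum value $0.2$ to the limit $12/[5(2+\lambda)]$. In that limit $\lambda$ drops out of the combination
\begin{equation}
\frac{\Lambda_b+\Xi_b^0}{\bar B^0}=\frac65 ,
\label{eq:sumrule}
\end{equation}
and at finite $z$ the left-hand side is smaller.

It is interesting to compare with Ref.~\cite{MGP}, where saturation is imposed at $p_T=0$. The values found there add up to $0.9+0.3=1.2$. Their quark masses and $T=165$ MeV give the thermal ratio $\lambda\approx0.76$. For this $\lambda$ our saturated $\Lambda_b$, $\Xi_b^0$ and $\Omega_b$ ratios to $\bar B^0$ are $0.87$, $0.33$ and $0.13$, against their $0.9$, $0.3$ and $0.06$. The two schemes differ, so this is not a derivation of their numbers. It shows that ratios of this size follow from colour and flavour counting, with no constant $C$ and no hadronic radii.

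Finally, we discuss the dependence on transverse momentum. In the static limit $\varrho$ depends on the heavy quark only through its velocity. Charm and bottom therefore have equal probabilities at equal velocity, as observed numerically in Ref.~\cite{Cat26}.

The function $z(p_T)$ is not fixed by the colour algebra, and here we use the simplest geometric ansatz. We accept all the partons inside a sphere of fixed radius in the rest frame of $Q$, with no cut on their momenta. We also take a uniform medium without transverse flow. On the hadronization surface the sphere is Lorentz contracted, so that
\begin{equation}
z(p_T)=\frac{z_0}{\sqrt{1+p_T^2/M^2}} .
\label{eq:zpt}
\end{equation}
We set $M=5.28$ GeV and give the hadron the velocity of the quark, in both coalescence and fragmentation. We take $\lambda=1/4$, from the measured $B_s/(\bar B^0+B^-)=0.122\pm0.006$ \cite{LHCb19}. The only adjusted number is $z_0=2.2$, chosen to match the $\Lambda_b$ data of Ref.~\cite{LHCb19}. It corresponds to about 13 partons in the sphere.

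\begin{table}[t]
\begin{center}
\begin{tabular}{ccccc}
\hline\hline
$p_T$ [GeV] & $P_{coal}$ & $\Lambda_b/B$ & $\Lambda_b/B$ (LHCb) & $\Xi_b^0/B$\\
\hline
0      & 0.83 & 0.40  & --              & 0.047\\
4--5   & 0.70 & 0.317 & $0.324\pm0.025$ & 0.035\\
5--6   & 0.65 & 0.290 & $0.281\pm0.018$ & 0.031\\
6--7   & 0.60 & 0.264 & $0.257\pm0.017$ & 0.027\\
7--8   & 0.55 & 0.241 & $0.245\pm0.017$ & 0.024\\
8--9   & 0.51 & 0.222 & $0.227\pm0.015$ & 0.021\\
9--10  & 0.47 & 0.205 & $0.210\pm0.015$ & 0.018\\
10--11 & 0.43 & 0.190 & $0.194\pm0.013$ & 0.016\\
11--12 & 0.40 & 0.178 & $0.191\pm0.014$ & 0.014\\
12--13 & 0.37 & 0.168 & $0.172\pm0.013$ & 0.013\\
13--14 & 0.34 & 0.159 & $0.159\pm0.012$ & 0.011\\
14--16 & 0.31 & 0.148 & $0.165\pm0.012$ & 0.010\\
16--18 & 0.27 & 0.137 & $0.136\pm0.010$ & 0.008\\
18--20 & 0.24 & 0.129 & $0.126\pm0.010$ & 0.006\\
20--25 & 0.20 & 0.119 & $0.109\pm0.009$ & 0.005\\
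\hline\hline
\end{tabular}
\end{center}
\caption{Coalescence probability and ratios to $B\equiv\bar B^0+B^-$, from Eqs.~(\ref{eq:PMPB}), (\ref{eq:species}) and (\ref{eq:zpt}) at the bin centres, with $z_0=2.2$ and $\lambda=1/4$. The data are for $pp$ collisions at $\sqrt s=13$ TeV and $2<\eta<5$ \cite{LHCb19}. Their errors are dominated by systematics, including a common 6\% normalization.}
\label{tab:pt}
\end{table}

The results are shown in Table~\ref{tab:pt}. Twelve of the fourteen bins are reproduced within the quoted uncertainty, and the largest deviation is about 10\%. Since the errors are strongly correlated, we do not quote a goodness of fit. Coalescence is the larger source of $B$ mesons up to $p_T\approx7$ GeV, close to the $6$ GeV of Ref.~\cite{MGP}.

At $p_T=0$ we predict $\Lambda_b/\bar B^0\approx0.80$, $\Xi_b^0/\bar B^0\approx0.09$ and $\Omega_b/\bar B^0\approx0.012$. The ratio $\Xi_b^-/\Lambda_b$ falls from $0.12$ at $p_T=0$ to $0.06$ at $15$ GeV. It is much smaller than the value of about $1/3$ in Ref.~\cite{MGP}, because we tie $\lambda$ to the $B_s$ data. It is compatible with the value $0.08\pm0.03$ that LHCb extracts using flavour symmetry \cite{LHCbXi}. The same flavour rule does not explain the large $\Xi_c/\Lambda_c$ measured at mid-rapidity \cite{ALICE}, and we make no quantitative claim for charm.

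\section{Conclusions}
We have formulated heavy quark coalescence as a unitary projection and solved it with exact SU(3) colour. Equations (\ref{eq:bound}) and (\ref{eq:S}) give the largest probability available to any sudden scheme in a colour-blind quasi-free medium. They resum the Wigner formula to all orders in the density and remove the need for a normalization factor.

When the heavy quark is neutralized by its nearest partners, the baryon over meson ratio does not grow indefinitely with the density. It saturates at $3/5$, up to the Fermi correction bounded in Eq.~(\ref{eq:fermi}). The ceiling (\ref{eq:ceiling}) and the relation (\ref{eq:sumrule}) can be tested with bottom hadrons at low $p_T$ in high-multiplicity $pp$ and in $AA$ collisions.

The description of the $p_T$ dependence rests in addition on the ansatz (\ref{eq:zpt}), which we have not derived. Absolute spectra, recoil corrections and flow require a full fireball calculation, in which Eq.~(\ref{eq:Snn}) can be used directly.

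\appendix
\section{Counting the dark states}
\label{app:count}
Let $V=\mathbb C^3$. The colour space of $Q$, $n$ labelled quarks and $\bar n$ labelled antiquarks is $T=V^{\otimes(n+1)}\otimes(V^*)^{\otimes\bar n}$. Its dual $T^*$ consists of the multilinear forms $F(x;y_1,\dots,y_n;\eta_1,\dots,\eta_{\bar n})$ in vectors $x,y_i$ and covectors $\eta_j$. Let $I\subset T^*$ be spanned by the forms divisible by some $\eta_j(x)$ or some $\det(x,y_i,y_k)$. The dark subspace $\mathcal D\subset T$ is the annihilator of $I$, so $\mathcal D^*=T^*/I$.

We compute this quotient by the method of Kempf and Weyman \cite{Weyman}. Consider the manifold of flags $L\subset R\subset V$, with $L$ a line and $R$ a plane. On it define the holomorphic bundles
\begin{align}
\mathcal O(a,b)&=(L^*)^{a}\otimes(V/R)^{b},\nonumber\\
\mathcal E_{n\bar n}(a)&=(L^*)^{a}\otimes(R^*)^{\otimes n}\otimes(V/L)^{\otimes\bar n}.
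\end{align}
Restricting $F$ to $x\in L$, $y_i\in R$ and $\eta_j|_L=0$ gives a section of $\mathcal E_{n\bar n}(1)$. A form without the argument $x$ gives a section of $\mathcal E_{n\bar n}(0)$.

We use two standard theorems.

(i) {\it Borel--Weil--Bott} \cite{Bott,Weyman}. Put $X=a+1$ and $Y=b+1$. If $XY(X+Y)=0$, then $\mathcal O(a,b)$ has no cohomology. Otherwise only $H^q$ is nonzero, where $q$ is the number of negative entries among $X$, $Y$, $X+Y$. In all cases the Euler characteristic is $\chi(X,Y)$.

(ii) {\it Second fundamental theorem} \cite{BV}. A polynomial in several vectors of $\mathbb C^3$ that vanishes whenever they are all coplanar belongs to the ideal generated by their $3\times3$ determinants.

{\it Step 1. For $a=0,1$, the bundle $\mathcal E_{n\bar n}(a)$ has no higher cohomology, and each of its sections comes from a form.}
We have the exact sequences
\begin{align}
&0\to\mathcal O(-1,0)\to V\to V/L\to0,\label{eq:seq}\\
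&0\to\mathcal O(0,-1)\to V^*\to R^*\to0 .\nonumber
\end{align}
Tensoring $\bar n$ copies of the first and $n$ of the second with $\mathcal O(a,0)$ gives a resolution $\dots\to C_1\to C_0\to\mathcal E_{n\bar n}(a)\to0$. Here $C_j$ is a direct sum of bundles $\mathcal O(a-k,-l)$ with $k,l\ge0$ and $k+l=j$, and $H^0(C_0)$ is the space of forms. For these bundles
\[
X=a+1-k,\qquad Y=1-l,\qquad X+Y=a+2-j .
\]
If $j\le1$, none of the three numbers is negative. If $j=2$, then $X+Y\ge0$, so at most one is negative. If $j=3$, then $X+Y\ge-1$, so $X$ and $Y$ are not both negative. If $j\ge4$, at most three are negative.

By (i), it follows that $H^q(C_j)=0$ whenever $q\ge\max(j,1)$. Splitting the resolution into short exact sequences then shows that $H^q(\mathcal E_{n\bar n}(a))=0$ for $q\ge1$, and that $H^0(C_0)\to H^0(\mathcal E_{n\bar n}(a))$ is onto.

{\it Step 2. The kernel of $T^*\to H^0(\mathcal E_{n\bar n}(1))$ is $I$.}
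The kernel clearly contains $I$. For the converse we use induction on $\bar n$.

For $\bar n=0$, a form in the kernel vanishes whenever $x,y_1,\dots,y_n$ are coplanar. By (ii) it is a sum of determinants times multilinear forms in the other vectors. A determinant that does not contain $x$ is removed by Cramer's identity,
\begin{align}
x\det(y_i,y_k,y_l)={}&y_i\det(x,y_k,y_l)-y_k\det(x,y_i,y_l)\nonumber\\
&+y_l\det(x,y_i,y_k),
\end{align}
so the form lies in $I$.

For $\bar n\ge1$, the sequence (\ref{eq:seq}) gives
\[
0\to\mathcal E_{n,\bar n-1}(0)\to V\otimes\mathcal E_{n,\bar n-1}(1)\to\mathcal E_{n\bar n}(1)\to0,
\]
where the first map is multiplication by $\eta_{\bar n}(x)$. A form $F$ in the kernel defines a section of the middle bundle with zero image. This section equals $\eta_{\bar n}(x)\,g$, with $g$ a section of $\mathcal E_{n,\bar n-1}(0)$. By Step 1, $g$ comes from a form $G$. The three coefficients of $F-\eta_{\bar n}(x)G$ with respect to $\eta_{\bar n}$ then lie in the kernel for $\bar n-1$. By induction $F\in I$.

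Thus $\mathcal D^*\simeq H^0(\mathcal E_{n\bar n}(1))$. Equivalently, $\mathcal D$ is spanned by the product states on which the forms were restricted, as stated in Sec.~\ref{sec:model}.

{\it Step 3. The dimension.}
The isomorphism commutes with permutations of the quarks and of the antiquarks. Consider the Fock states with $k_\alpha$ quarks and $l_\alpha$ antiquarks in mode $\alpha$. The operators (\ref{eq:ops}) act as the colour contractions that define $I$. The dark Fock states therefore form the part of $\mathcal D$ that is antisymmetric within each mode. Its dual is the space of sections of
\[
L^*\otimes\bigotimes_\alpha\wedge^{k_\alpha}R^*\otimes\bigotimes_\alpha\wedge^{l_\alpha}(V/L).
\]
This bundle is a direct summand of $\mathcal E_{n\bar n}(1)$. It has no higher cohomology by Step 1, so the dimension equals its Euler characteristic.

Label $L$, $R/L$ and $V/R$ as colours 1, 2 and 3, and note that $R/L\simeq\mathcal O(1,-1)$. The bundle has a filtration by line bundles, one for each choice of $k_\alpha$ distinct colours from $\{1,2\}$ and $l_\alpha$ distinct anticolours from $\{2,3\}$ in every mode. The line bundle of a given choice is
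\[
\mathcal O(1+N_1-N_2+\bar N_2,\;N_2-\bar N_2+\bar N_3).
\]
The Euler characteristic is additive, and (i) gives Eqs.~(\ref{eq:count}) and (\ref{eq:XY}).

\section{Bounds with Fermi statistics}
\label{app:fermi}
Let $\varrho_k$ be the restriction of $\varrho=\bar\varrho$ to the first $k$ modes; it need not be diagonal. Put $z_k=\Tr\varrho_k$ and $G_k=\det(1-\varrho_k)^2$. In this Appendix $S(k,l)$ denotes Eq.~(\ref{eq:S}) with $k$ quark modes and $l$ antiquark modes open.

Averaging Eq.~(\ref{eq:GS}) over the two orders, the $k$-th pair of modes contributes to $P_M-P_B$ the amount
\[
t_k=S(k,k-1)-S(k-1,k).
\]
Write $z=z_{k-1}$, $f=\varrho_{kk}$ and $\beta=\sum_{j<k}|\varrho_{jk}|^2$, so that $\Tr\varrho_k^2-\Tr\varrho_{k-1}^2=f^2+2\beta$. Define $y$ by $\det(1-\varrho_k)=(1-y)\det(1-\varrho_{k-1})$. Then Eq.~(\ref{eq:S}) gives
\begin{equation}
t_k=\tfrac13G_{k-1}(1-y)\big[f(1+z+f)+\beta\big].
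\end{equation}

We need two inequalities for $y$. The Schur complement formula and $(1-\varrho_{k-1})^{-1}\ge1$ give $y\ge f+\beta$. Next,
\[
\frac1{1-y}=\big[(1-\varrho_k)^{-1}\big]_{kk}\le1+\frac f{1-\nu},
\]
which gives $(1-y)f\ge(1-\nu)y$. Therefore
\begin{equation}
(1-\nu)y(1+z)\le\frac{3t_k}{G_{k-1}}\le y(1-y)(1+z+y).
\label{eq:tk}
\end{equation}

We compare $t_k$ with the decrements of $\Phi_k=G_k(a+bz_k)$,
\begin{equation}
\frac{\Phi_{k-1}-\Phi_k}{G_{k-1}}=y(2-y)(a+bz)-bf(1-y)^2 .
\label{eq:dec}
\end{equation}

First take $a=1/4$ and $b=1/6$. Since $f\le y$, the right-hand side is at least
\[
y\Big[\frac13+\frac y{12}-\frac{y^2}6+\frac{(2-y)z}6\Big]\ge\frac{y(1-y)(1+z+y)}3 .
\]
Hence $t_k\le\Phi_{k-1}-\Phi_k$, and summing over $k$ gives $P_M-P_B\le1/4$.

Next take $a=(1-\nu)(3-\nu)/12$ and $b=(1-\nu)/6$. The right-hand side of Eq.~(\ref{eq:dec}) is at most
\[
y\big[(2-y)(a+bz)-b(1-\nu)(1-y)\big].
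\]
The bracket does not increase with $y$, because $a\ge b(1-\nu)$. At $y=0$ it equals $(1-\nu)(1+z)/3$. By Eq.~(\ref{eq:tk}) we then have $t_k\ge\Phi_{k-1}-\Phi_k$. With $K$ pairs of modes open, Eq.~(\ref{eq:S}) shows that $\Phi_K\le G_K(1/4+z_K/6)\le S/4$. Thus
\[
P_M-P_B\ge a-\frac S4\ge\frac14-\frac\nu3-\frac S4 .
\]
Combining the two bounds with $P_M+P_B=1-S$ gives Eq.~(\ref{eq:fermi}).

\end{document}
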